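\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)} }

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\uH}{\underline{H}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
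\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bI}{\mathbb I}
\newcommand{\bK}{\mathbb K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}[1]{\langle #1\rangle}

\title{Equivariant Matlis and local duality\\ without dualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove equivariant Matlis and local duality on $G$-local $G$-schemes
that need not have a dualizing complex. For affine groups over a field,
our condition on the minimal closed $G$-subscheme is the best possible.
We also determine exactly when Matlis duality extends to noetherian and
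artinian objects. The example that proves sharpness disproves Azumaya's
conjecture that exact artinian rings have self-duality.
\end{abstract}

\section{Introduction}

This paper answers two questions left open by Hashimoto and Ohtani
\cite{HO} on duality for schemes with a group action.

Let $(R,\fm)$ be a noetherian local ring and $E$ the injective hull of
$R/\fm$. The functor $\Hom_R(?,E)$ is a duality on modules of finite
length. If $R$ is complete, it exchanges noetherian and artinian modules.
For any $R$, it carries the local cohomology modules of a finite module to
Ext modules over the completion. None of this requires $R$ to have a
dualizing complex.

Now let $G$ be a flat group scheme of finite type over a noetherian scheme
$S$. Let $X$ be a noetherian $G$-scheme with a unique minimal nonempty
closed $G$-subscheme $Y$. Assuming that $X$ has a $G$-dualizing complex,
Hashimoto and Ohtani construct an analogue $\cE$ of $E$, the {\em
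$G$-sheaf of Matlis}. They prove Matlis duality for objects of finite
length and the local duality \cite[Theorems~4.17 and 4.18]{HO}. In their
introduction they leave open how to define $\cE$ in general, and how to
obtain a duality between noetherian and artinian objects.

Let $K$ be the residue field at a generic point of $Y$, let $k$ be the
residue field of its image in $S$, and let $H$ be the stabilizer of that
point. We show in Theorem~\ref{existence} that $\cE$ exists as soon as
one of the following holds:
\begin{description}
\item[(a)] $\dim_K\Omega_{K/k}<\infty$;
\item[(b)] $H$ is affine, and $H^2(H,V)=0$ for every $H$-module $V$.
\end{description}
Both are conditions on $Y$ alone. Condition (a) holds if $K/k$ is finitely
generated, and (b) holds if $H$ is linearly reductive. Whenever $\cE$
exists, both duality theorems hold with no dualizing complex
(Theorems~\ref{matlis} and \ref{local}). Moreover, $\uHom(?,\cE)$ is a
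duality between noetherian and artinian objects if and only if $X$ is
complete along $Y$ in the sense of (\ref{defs}), and either $\chr K>0$ or
the largest affine quotient of $H$ is reductive.

One would like to drop (a) and (b) altogether, but this is impossible. Let
$S$ be the spectrum of a field and $G$ affine. For {\em every} $Y$ that
satisfies neither condition, we construct a nilpotent thickening $X$ of
$Y$ with no $G$-sheaf of Matlis (Theorem~\ref{sharp}). In the smallest
examples $X$ is the spectrum of a local ring of length six, and $G$ is
$\mathbb Z/2$ in characteristic two or $\mathbb G_a^2$ in any
characteristic. For these, the category of objects of finite length has no
anti-equivalence with itself at all. Taking a skew group ring, we get an
exact artinian ring without self-duality (Corollary~\ref{azumaya}).
Azumaya \cite{Az} conjectured that no such ring exists. Xue \cite{Xue}
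verified the conjecture for a class of duo rings, and we know of no
earlier counterexample.

Several earlier results are close to ours. Dualizing complexes exist on
stacks of finite type over a base that has one
\cite[Proposition~2.18]{AB}, and canonically on $F$-finite noetherian
schemes \cite{BBST}. Functorial injective hulls, under finiteness
assumptions on residue fields, were constructed by Huang \cite{Hu} and
Yekutieli \cite{Ye}. Our construction in characteristic zero is of this
kind, and uses the transfer module from the theory of $\mathcal D$-modules.
The notion of completeness is the coherent completeness studied in
\cite{AHR}, \cite{AHL}. The complex in our local duality is modelled on
the theory for formal schemes \cite[section~2.5]{AJL}; see \cite{BHV} for
the related duality between torsion and complete objects on stacks. The
counterexample rests on the absence of a divergence for derivations in
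infinitely many variables. It is related in spirit to the Lie--Rinehart
algebra without flat right connection in \cite{KR}, and to Nagarajan's
actions on noetherian rings \cite{Na}.

Section~2 fixes notation and describes $Y$. Section~3 constructs $\cE$.
Section~4 contains the duality theorems. Section~5 gives the example and
its consequences.

\section{Preliminaries}

\para\label{setup}
Our terminology is that of \cite{HO}. Let $S$ be a scheme, $G$ an
$S$-group scheme, and $(X,Y)$ a standard $G$-local $G$-scheme. This means
that $X$ is noetherian, the projection $G\times X\to X$ is flat of finite
type, and $Y$ is the unique minimal nonempty closed $G$-subscheme. Let
$\cI$ be the ideal of $Y$, and $X_n=V(\cI^n)$. Fix the generic point $\eta$
of a component of $Y$. Let $s\in S$ be its image, $K=\kappa(\eta)$,
$k=\kappa(s)$, and let $H\subset G_K$ be the stabilizer of the $K$-point
$\eta$.

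The category $\Qch(G,X)$ of quasi-coherent $(G,\cO_X)$-modules is locally
noetherian, and its noetherian objects form $\Coh(G,X)$. The stalk functor
$(?)_\eta$ on it is faithful and exact \cite[Corollary~4.3]{HO}. An object
$\cM$ has finite length if and only if $\cM_\eta$ has, if and only if $\cM$
is coherent and killed by a power of $\cI$ \cite[Lemma~4.15]{HO}. These
objects form the category $\cF$. The proofs of these facts use no
dualizing complex.

\para\label{gerbe}
The stack $\cY=[Y/G]$ is the residual gerbe at the closed point of the
noetherian algebraic stack $[X/G]$. It is therefore an fppf gerbe of finite
type over a field, $\kappa=\Gamma(Y,\cO_Y)^G$ \cite[Theorem~B.2]{Ry}. So
$Y$ is of finite type over $\kappa$. For a field $L$ and $y\in Y(L)$ with
stabilizer $H_y$, we have
\[
\cY\otimes_\kappa L\cong BH_y,\qquad Y\otimes_\kappa L\cong G_L/H_y .
\]
Hence $Y$ is separated and Gorenstein, and it is smooth over $\kappa$ in
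characteristic zero. A coherent $(G,\cO_Y)$-module is locally free of
constant rank, and its invariant sections form a finite dimensional
$\kappa$-space. Since $K/\kappa$ is finitely generated, $\Omega_{K/k}$ is
finite dimensional if and only if $\Omega_{\kappa/k}$ is. Any two
stabilizers $H_y$ become isomorphic over a common extension field.

\para
We call $\cE\in\Qch(G,X)$ a {\em $G$-sheaf of Matlis} of $X$ if $\cE_\eta$
is the injective hull of $K$ over $\cO_{X,\eta}$. The sheaf of \cite{HO}
has this property by \cite[Lemma~4.10]{HO}. Write $\cM\an n$ for the
submodule of $\cM$ annihilated by $\cI^n$. For $\cM\in\cF$, let $\rk\cM$
be the sum of the ranks of the $\cO_Y$-modules $\cI^j\cM/\cI^{j+1}\cM$. It
equals the length of $\cM_\eta$ divided by that of $\cO_{Y,\eta}$.

\begin{lemma}\label{criterion}
{\rm(i)} An object $\cE\in\Coh(G,X_n)$ is a $G$-sheaf of Matlis of $X_n$
if and only if $\rk\cE\an1=1$ and $\rk\cE=\rk\cO_{X_n}$.

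{\rm(ii)} If $\cE_1\subset\cE_2\subset\cdots$, where $\cE_n$ is a $G$-sheaf
of Matlis of $X_n$, then $\bigcup\cE_n$ is a $G$-sheaf of Matlis of $X$.
\end{lemma}

\begin{proof}
(i) As $\cO_{Y,\eta}$ is Gorenstein, the socle of $\cE_\eta$ has dimension
$\rk\cE\an1$. A module over an artinian local ring is the injective hull
of the residue field exactly when it has simple socle and the same length
as the ring.

(ii) The stalk of the union is a torsion module with simple socle, so it
embeds in the injective hull of $K$. Comparing lengths, we see that it
contains the annihilator of $\cI_\eta^n$ for every $n$.
\end{proof}

\para
Let $\Gamma$ be an affine group scheme of finite type over a field $F$. We
write $H^2(\Gamma,?)=0$ if $H^2(\Gamma,V)=0$ for all $\Gamma$-modules $V$.
The Hochschild complex shows that this condition is unaffected by
extension of $F$. The next lemma is the usual argument with the Berstein
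class.

\begin{lemma}\label{cup}
If $H^2(\Gamma,?)\ne0$, there are a finite dimensional $\Gamma$-module $M$
and $\alpha\in H^1(\Gamma,M)$ with $\alpha\cup\alpha\neq0$ in
$H^2(\Gamma,M\otimes M)$.
\end{lemma}

\begin{proof}
Let $H^2(\Gamma,V)\ne0$ and $Q=F[\Gamma]/F$. Modules of the form
$F[\Gamma]\otimes V'$ have no higher cohomology, so the connecting maps
\[
H^0(\Gamma,Q\otimes Q\otimes V)\to H^1(\Gamma,Q\otimes V)\to H^2(\Gamma,V)
\]
are surjective. Their composite remains nonzero when $Q$ is replaced by a
suitable finite dimensional submodule $Q'$. Let $M=(Q')^*$, and let
$\alpha$ be the class of the induced extension of $Q'$ by $F$. Up to sign,
the composite is cup product with $\alpha\cup\alpha$ followed by
contraction. So $\alpha\cup\alpha\ne0$.
\end{proof}

\section{The sheaf $\cE$}

\para
In each of the next three lemmas we construct a chain as in
Lemma~\ref{criterion}, (ii). In the first two, $S$ is noetherian and $G$ is
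flat of finite type over $S$. Note that $X_n$ is a scheme over
$\cO_{S,s}/\fm_s^n$.

\begin{lemma}
If $\chr k=p>0$ and $\dim_K\Omega_{K/k}<\infty$, then $X$ has a $G$-sheaf
of Matlis.
\end{lemma}

\begin{proof}
Set $B_n=\Gamma(X_n,\cO_{X_n})^G$ and $q=p^n$. Since $p\in\cI$, two
sections that agree modulo $\cI$ have $q$th powers that agree modulo
$\cI^n$. So for $c\in\kappa$, the $q$th powers of local lifts of $c$ glue
to a section on $X_n$. The same observation on $G\times X_n$ shows that
this section is invariant. Thus the image $\kappa_n$ of $B_n\to\kappa$
contains the field $k\kappa^q$.

As $\Omega_{\kappa/k}$ is finite dimensional, $\kappa$ is finite over
$k\kappa^p$, and hence over $k\kappa^q$. So $\kappa_n$ is a field and
$[\kappa:\kappa_n]<\infty$. The $\cI$-adic filtration of $B_n$ has factors
inside the finite dimensional spaces $\Gamma(Y,\cI^j/\cI^{j+1})^G$.
Therefore $B_n$ is artinian local, and $B_{n+1}\to B_n$ is finite. The
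morphism $f_n:X_n\to\Spec B_n$ is separated of finite type, because its
restriction to $Y$ is.

Let $E_n$ be the injective hull of $\kappa_n$ over $B_n$, with trivial
action. Then $\bI_n=f_n^!E_n$ is a $G$-dualizing complex of $X_n$
\cite[Lemma~31.11]{ETI}. Its stalk at $\eta$ is a dualizing complex of an
artinian ring. By (\ref{setup}), $\bI_n$ has just one nonzero cohomology
sheaf $\cE_n$, and this is a $G$-sheaf of Matlis of $X_n$.

For a finite morphism the twisted inverse is given by $R\uHom$
\cite[(27.7)]{ETI}, and $R\Hom_{B_{n+1}}(B_n,E_{n+1})\cong E_n$. By
transitivity of the twisted inverse,
$\bI_n\cong R\uHom(\cO_{X_n},\bI_{n+1})$. Hence
$\cE_n\cong\cE_{n+1}\an n$.
\end{proof}

\begin{lemma}
If $\chr k=0$ and $r=\dim_K\Omega_{K/k}<\infty$, then $X$ has a $G$-sheaf
of Matlis.
\end{lemma}

\begin{proof}
Choose a coefficient field $k\subset\widehat{\cO}_{S,s}$, so that all the
$X_n$ are $k$-schemes. The sheaf $\Omega_{Y/k}$ is locally free of rank
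$r$. So $\Omega_{X_n/k}$ and the sheaves of principal parts of $X_n/k$ are
coherent. Define
\[
\cE_n=\operatorname{Coker}\bigl(\Diff_k(\cO_{X_n},\Omega^{r-1}_{Y/k})
\xrightarrow{\,d\circ\,}\Diff_k(\cO_{X_n},\Omega^r_{Y/k})\bigr),
\]
where $\Diff_k$ denotes the sheaf of $k$-linear differential operators. We
let $\cO_{X_n}$ act by composition on the source. Then $\cE_n$ is
quasi-coherent, and there are natural maps $\cE_n\to\cE_{n+1}$.

We first compute the stalk. Set $A=\cO_{X_n,\eta}$. Choose a coefficient
field $K\subset A$ containing $k$, and a transcendence basis
$t_1,\dots,t_r$ of $K/k$, with dual derivations $\partial_i$. The kernel of
$A\otimes_KA\to A$ is nilpotent. So a map $A\to K$ is a differential
operator over $A$ if and only if it is one over $K$, and
\[
\Diff_k(A,K)=\bigoplus_{\nu\in\mathbb N^r}\partial^\nu\circ\Hom_K(A,K).
\]
Trivialize $\Omega^r_{K/k}$ by $dt_1\wedge\dots\wedge dt_r$. The image of
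$d\circ$ is then the sum of the terms with $\nu\ne0$. Hence
$(\cE_n)_\eta\cong\Hom_K(A,K)$, the injective hull of $K$. Choosing the
coefficient fields compatibly, we also see that $\cE_n\to\cE_{n+1}$ is
injective at $\eta$.

It remains to define the action of $G$. Set $\Lambda=\cO_{S,s}/\fm_s^n$.
The group $G_\Lambda$ is smooth by Cartier's theorem. Let $G'$ be its Weil
restriction to $k$, so that $G'(R)=G(R\otimes_k\Lambda)$. It acts on the
pair of $k$-schemes $(X_n,Y)$. The construction of $\cE_n$ commutes with
base change to any $k$-algebra $R$, since the principal parts are
coherent. It is also functorial for $R$-automorphisms of the pair. So
$\cE_n$ is $G'$-linearized, or equivalently $G'_\Lambda$-linearized.

The natural map $G'_\Lambda\to G_\Lambda$ is smooth and surjective, and the
special fiber of its kernel $N$ is an iterated extension of vector groups.
Thus $N$ is an affine space over $\Lambda$, and it acts trivially on
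$X_n$. We claim that it acts trivially on $\cE_n$.

An element $v$ of $\mathfrak g=\Lie G'=\Lie G_\Lambda$ gives a
$\Lambda$-linear derivation $v_X$ of $\cO_{X_n}$. It acts on an operator
$P$ by $\mathcal L_v\circ P-P\circ v_X$, where $\mathcal L_v$ is the Lie
derivative on $\Omega^r_{Y/k}$. On forms of top degree,
$\mathcal L_v=d\circ i_v$. So $v$ acts on $\cE_n$ by
$[P]\mapsto-[P\circ v_X]$, which is $\Lambda$-linear in $v$. Hence
$\Lie N=\operatorname{Ker}(\Lambda\otimes_k\mathfrak g\to\mathfrak g)$ acts
as zero. The orbit map of a section of $\cE_n$ is then a polynomial on $N$
killed by all vector fields. In characteristic zero it is constant, which
proves the claim.

The linearization therefore descends to $G_\Lambda$. By functoriality the
maps $\cE_n\to\cE_{n+1}$ are $G$-linear, and they are injective by
(\ref{setup}).
\end{proof}

\begin{lemma}
If $H$ is affine and $H^2(H,?)=0$, then $X$ has a $G$-sheaf of Matlis.
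\end{lemma}

\begin{proof}
Take $\cE_1=\cO_Y$. Suppose that $\cE_n$ is given, and set
$U=\Spec\cO_{X_{n+1},\eta}$. The morphism $U\to[X_{n+1}/G]$ is flat and
quasi-compact, and it is surjective since the target has one point. By
descent, objects of $\Qch(G,X_{n+1})$ are modules on $U$ with descent data.

Let $U_j$ be the $(j+1)$-fold fiber product of $U$ over $[X_{n+1}/G]$. It is
quasi-compact, and locally a localization of $G^j\times X_{n+1}$. As $H$ is
affine, $\cY$ has affine diagonal, so $U_j$ is a nilpotent thickening of an
affine scheme. Thus $U_j=\Spec C_j$ with $C_j$ noetherian. The projections
$U_j\to U$ are flat with Gorenstein fibers, since $G_K$ is Gorenstein.

Let $E$ be the injective hull of $K$ over $C_0$, and let $J=\cI^n_\eta C_0$.
Identify $(\cE_n)_\eta$ with $E'=(0:_EJ)$. The rings $C_1$ and $C_1/JC_1$
are Cohen--Macaulay, and both pullbacks of $E$ to $U_1$ are canonical
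modules \cite[Theorem~3.3.14]{BH}. So these pullbacks are locally
isomorphic, and the restriction map
\[
\Hom(p_0^*E,p_1^*E)\to\Hom(p_0^*E',p_1^*E')
\]
is locally the surjection $C_1\to C_1/JC_1$. The descent datum of $\cE_n$
thus lifts to an isomorphism $\phi:p_0^*E\to p_1^*E$.

The defect of $\phi$ in the cocycle condition is an automorphism of a
pullback of $E$ to $U_2$, and it is the identity on the pullback of $E'$.
So it is a scalar $1+\gamma$ with $\gamma\in JC_2$. As $J^2=0$, the element
$\gamma$ is a $2$-cocycle of $JC_\bullet$. This is the \v Cech complex of
the coherent sheaf $\mathcal J=\cI^n/\cI^{n+1}$ on $\cY$ for an affine
faithfully flat cover. By flat base change,
\[
H^2(JC_\bullet)\otimes_\kappa K=H^2(\cY,\mathcal J)\otimes_\kappa K
=H^2(H,\mathcal J_\eta\otimes K)=0 .
\]
Hence we can multiply $\phi$ by an element of $1+JC_1$ to make it a descent
datum. This defines $\cE_{n+1}\supset\cE_n$.
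\end{proof}

Combining the three lemmas, we obtain:

\begin{theorem}\label{existence}
A standard $G$-local $G$-scheme $X$ has a $G$-sheaf of Matlis in each of
the following cases:
\begin{description}
\item[(a)] $S$ is noetherian, $G$ is flat of finite type over $S$, and
$\dim_K\Omega_{K/k}<\infty$;
\item[(b)] $H$ is affine and $H^2(H,?)=0$.\qed
\end{description}
\end{theorem}

\section{The duality theorems}

\para\label{defs}
Let $\cA$ be the full subcategory of those $\cM\in\Qch(G,X)$ for which
$\cM_\eta$ is artinian. Equivalently, $\cM=\bigcup\cM\an n$ with all
$\cM\an n$ in $\cF$. It suffices here that $\cM\an1\in\cF$. Let
$\widehat{\Coh}(G,X)$ be the category of inverse systems $(\cN_n)$ in $\cF$
whose transition maps induce isomorphisms
$\cN_{n+1}/\cI^n\cN_{n+1}\cong\cN_n$. We say that $X$ is {\em
$G$-complete} if the completion functor
\[
\Coh(G,X)\to\widehat{\Coh}(G,X),\qquad\cN\mapsto(\cN/\cI^n\cN)
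\]
is an equivalence. We write $H^{\rm aff}=\Spec\Gamma(H,\cO_H)$ for the
largest affine quotient of $H$. It has the same modules as $H$. A
reductive group need not be connected.

\begin{lemma}\label{finite}
{\rm(i)} Let $\cE$ be a $G$-sheaf of Matlis and $\bD=\uHom_{\cO_X}(?,\cE)$.
Then $\uExt^i(\cN,\cE)=0$ for $i>0$ and $\cN\in\Coh(G,X)$. The functor $\bD$
preserves $\cF$, and $\bD^2\cong\mathrm{Id}$ on $\cF$.

{\rm(ii)} Conversely, let $\cN\in\Qch(G,X)$ be such that
$\uHom_{\cO_X}(?,\cN)$ is an anti-equivalence of $\cF$ with itself. Then
$\bigcup\cN\an n$ is a $G$-sheaf of Matlis.
\end{lemma}

\begin{proof}
(i) We argue as in \cite[Lemma~4.13, Theorem~4.17]{HO}. The sheaves
$\uExt^i(\cN,\cE)$ lie in $\Qch(G,X)$, and they and the biduality map
commute with $(?)_\eta$. So the claims follow from (\ref{setup}) and Matlis
duality over $\cO_{X,\eta}$.

(ii) The functor is exact on $\cF$. Filtering by powers of $\cI$, we see
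that it multiplies $\rk$ by $c=\rk\cN\an1$. As $\cO_Y$ lies in its essential
image, $c=1$. Now apply Lemma~\ref{criterion} to
$\cN\an n=\uHom(\cO_{X_n},\cN)$.
\end{proof}

\begin{lemma}\label{charp}
Let $\Gamma$ be an affine group scheme of finite type over a field $F$ of
positive characteristic. Then every artinian $\Gamma$-module is finite
dimensional.
\end{lemma}

\begin{proof}
A finite extension of $F$ preserves artinian modules. So we may assume
that $\Gamma_{\rm red}$ is a smooth subgroup and that every component of
$\Gamma$ has a rational point. Suppose that the lemma fails. Passing to a
minimal infinite dimensional submodule, we get an infinite dimensional $M$
all of whose proper submodules are finite dimensional.

Let $\Gamma_r$ be the $r$th Frobenius kernel. For large $r$ the quotient
$\Gamma/\Gamma_r$ is smooth, so $\Gamma=\Gamma_{\rm red}\Gamma_r$. The
$\Gamma_r$-socle of $M$ is the annihilator of the radical of the finite
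dimensional algebra $\Dist(\Gamma_r)$. This radical is stable under
$\Gamma_{\rm red}$, since it commutes with separable extensions and
$\Gamma_{\rm red}(F^{\rm sep})$ is dense. Hence the socle is a
$\Gamma$-submodule. It is infinite dimensional, because a module with
finite dimensional socle over a finite dimensional algebra is finite
dimensional. So $M$ is $\Gamma_r$-semisimple for all large $r$.

On a finite dimensional submodule of $M$, the algebras $\Dist(\Gamma_r)$
have the same image for all large $r$. Its $\Gamma_r$-submodules are then
its $\Gamma^\circ$-submodules, because a closed subgroup containing every
$\Gamma_r$ contains $\Gamma^\circ$. Thus $M$ is $\Gamma^\circ$-semisimple.

Being artinian, $M$ has finite dimensional socle and embeds in some
$F[\Gamma]^m$. So its $\Gamma^\circ$-isotypic components are finite
dimensional. The group $\Gamma(F)$ permutes them with finite orbits, and
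the sum over an orbit is a $\Gamma$-submodule. Therefore $M$ is a direct
sum of finite dimensional submodules. As $M$ is artinian, the sum is
finite, a contradiction.
\end{proof}

\begin{proposition}\label{artinian}
Every object of $\cA$ is artinian in $\Qch(G,X)$. The converse holds if and
only if $\chr K>0$ or $H^{\rm aff}$ is reductive.
\end{proposition}

\begin{proof}
The first assertion follows from (\ref{setup}). If $\cM$ is artinian, its
coherent submodules have finite length, so $\cM=\bigcup\cM\an n$. Also
$\cM\an1$ is artinian. Hence the converse holds if and only if every
artinian object of $\Qch(G,Y)=\Qch(\cY)$ is coherent.

Choose a finite extension $L/\kappa$, Galois in characteristic zero, and
$y\in Y(L)$. Let $\pi:BH_y=\cY\otimes_\kappa L\to\cY$ be the projection. If
$\cM$ is artinian, then so is $\pi^*\cM$, because $\pi_*\pi^*\cM$ is a
finite sum of copies of $\cM$. In positive characteristic $\pi^*\cM$ is
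finite dimensional by Lemma~\ref{charp}. The same is true by semisimplicity
if $\chr K=0$ and $H^{\rm aff}$ is reductive. In both cases $\cM$ is
coherent.

In the remaining case $H_y^{\rm aff}$ has a Levi decomposition with
unipotent radical $U\ne1$. It acts by affine transformations on the vector
group $V=U/[U,U]$. As a $V$-module, $P=L[V]$ is the injective hull of the
residue field at the origin of the polynomial ring
$\operatorname{Sym}(\Lie V)$. So $P$ is an artinian $H_y$-module of
infinite dimension. The sheaf $\pi^*\pi_*P$ is the sum of the Galois
conjugates of $P$. Hence $\pi_*P$ is artinian and not coherent.
\end{proof}

\begin{theorem}[Matlis duality]\label{matlis}
Let $\cE$ be a $G$-sheaf of Matlis, for instance one given by
Theorem~\ref{existence}, and let $\bD=\uHom_{\cO_X}(?,\cE)$.
\begin{description}
\item[(i)] The functors $(\cN_n)\mapsto\varinjlim\bD\cN_n$ and
$\cM\mapsto(\bD(\cM\an n))$ are mutually quasi-inverse anti-equivalences
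between $\widehat{\Coh}(G,X)$ and $\cA$.
\item[(ii)] $\bD:\Coh(G,X)\to\cA$ is an anti-equivalence if and only if $X$
is $G$-complete.
\item[(iii)] $\bD$ is an anti-equivalence from the noetherian objects of
$\Qch(G,X)$ to the artinian objects if and only if $X$ is $G$-complete and
either $\chr K>0$ or $H^{\rm aff}$ is reductive.
\end{description}
\end{theorem}

\begin{proof}
For coherent $\cN$ we have
\begin{equation}\label{exchange}
\bD(\cN/\cI^n\cN)=(\bD\cN)\an n .
\end{equation}
By Lemma~\ref{finite}, $\bD$ therefore identifies $\widehat{\Coh}(G,X)$
with the opposite of the category of direct systems $(\cM_n)$ in $\cF$
with $\cM_n\cong\cM_{n+1}\an n$. Taking unions identifies the latter
category with $\cA$. This proves (i).

For coherent $\cN$ the stalk $(\bD\cN)_\eta$ is artinian. By
(\ref{exchange}), $\bD$ on $\Coh(G,X)$ is completion followed by the
anti-equivalence in (i). This proves (ii), and (iii) follows from (ii) and
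Proposition~\ref{artinian}.
\end{proof}

\begin{theorem}[Local duality]\label{local}
Let $\cE$ be a $G$-sheaf of Matlis, and set
$\bK=R\uHom_{\cO_X}(R\uG_Y\cO_X,\cE)\in D(G,X)$. For
$\bF\in D_{\Coh}(G,X)$ and $i\in\mathbb Z$, set
$\cT=\uExt^{-i}_{\cO_X}(\bF,\bK)$. Then $\uH^i_Y(\bF)\in\cA$, the system
$(\cT/\cI^n\cT)$ lies in $\widehat{\Coh}(G,X)$ and has limit $\cT$, and
there are natural isomorphisms
\[
\cT\cong\uHom_{\cO_X}(\uH^i_Y(\bF),\cE),\qquad
\uH^i_Y(\bF)\cong\varinjlim\uHom_{\cO_X}(\cT/\cI^n\cT,\cE).
\]
\end{theorem}

\begin{proof}
Set $\bG=R\uG_Y\bF$. By flat base change \cite[Lemma~2.14]{HO}, $H^i(\bG)$
lies in $\Qch(G,X)$ and has stalk $H^i_{\fm_\eta}(\bF_\eta)$. This module
is artinian, so $H^i(\bG)\in\cA$.

There are natural maps from $R\uG_Y(\bF\otimes^LR\uG_Y\cO_X)$ to $\bG$ and
to $\bF\otimes^LR\uG_Y\cO_X$. They are isomorphisms on each scheme
$G^j\times X$ ($j=0,1,2$) of the diagram defining $D(G,X)$, and hence are
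isomorphisms. By adjunction, $R\uHom(\bF,\bK)\cong R\uHom(\bG,\cE)$.

Fix an affine open subset $V$ of some $G^j\times X$, and let
$\Phi=R\Gamma(V,R\uHom(?,\cE))$. This functor sends $D^{\le a}$ to
$D^{\ge-a}$, and homotopy colimits to homotopy limits. For $\cM\in\cA$,
Lemma~\ref{finite} gives
\[
\Phi(\cM)=R\varprojlim\Gamma(V,\bD(\cM\an n)).
\]
The transition maps are surjective, so $\Phi(\cM)$ is concentrated in
degree zero. The truncation triangles then give
$H^{-i}\Phi(\tau^{\le m}\bG)\cong H^0\Phi(H^i(\bG))$ for all $m\ge i$.
Since $\bG$ is the homotopy colimit of the $\tau^{\le m}\bG$, the same
formula holds for $\bG$. Sheafifying gives the first isomorphism.

With $\cM=H^i(\bG)$, we now have $\cT=\varprojlim\bD(\cM\an n)$, and this
system lies in $\widehat{\Coh}(G,X)$. So $\cT/\cI^n\cT\cong\bD(\cM\an n)$
by \cite[Proposition~II.9.6]{Ha}, applied on each $G^j\times X$. The
remaining assertions follow from Theorem~\ref{matlis}, (i).
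\end{proof}

\para
Suppose that $X$ has a $G$-normalized $G$-dualizing complex $\bI$, and take
$\cE=\uH^0_Y(\bI)$. By \cite[Theorem~4.18]{HO} and (\ref{exchange}), $\cT$
is the $\cI$-adic completion of $\uExt^{-i}(\bF,\bI)$. The second
isomorphism above is then the duality for $\uH^i_Y(\bF)$ stated there.

\begin{example}
Let $S=\Spec k$ and $X=\Spec A$. The noetherian and the artinian
$(G,A)$-modules are dual to each other in the following two cases.

(i) $G$ is linearly reductive, $A$ is noetherian, and $A^G$ is complete
local. Here $H$ is linearly reductive, and $X$ is $G$-complete by
\cite[Theorem~1.6]{AHR}.

(ii) $G$ is connected reductive, in any characteristic, $A$ is finitely
generated, and $A^G=k$. Here Theorem~\ref{existence}, (a) applies, and $X$
is $G$-complete by \cite[Theorem~1.2]{AHL}. In characteristic zero $H$ is
reductive because $Y$ is affine.
\end{example}

\section{An example of artinian rings}

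\para\label{derivations}
Let $K/k$ be any field extension such that $\Omega=\Omega_{K/k}$ is
infinite dimensional. Choose a basis of $\Omega$ of the form
$dt_{ij\lambda}$, where $i,j\ge0$ and $\lambda$ runs through a nonempty
set. A $k$-derivation of $K$ is determined by its values on the
$t_{ij\lambda}$, and these values are arbitrary. Fix $\lambda_0$, write
$t_{ij}=t_{ij\lambda_0}$, and set $u=t_{00}$. Define derivations $D$, $T$,
$W$ by
\[
Dt_{ij\lambda}=t_{i+1,j,\lambda},\qquad
Tt_{ij\lambda}=t_{i,j+1,\lambda},\qquad
Wt_{ij\lambda}=(D+u)^i(1).
\]
Evaluating on the $t_{ij\lambda}$, we find
\begin{equation}\label{relations}
[D,T]=0,\qquad [W,D]=uW,\qquad W(u)=1 .
\end{equation}
The three derivations are linearly independent over $K$. Indeed, the
determinant of their values on $t_{00},t_{01},t_{02}$ has a differential in
which $dt_{10}$ has the nonzero coefficient $t_{02}-t_{03}$.

In finitely many variables, the divergences of derivations satisfying
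(\ref{relations}) would solve the following equations.

\begin{lemma}\label{key}
There are no $a,b,c\in K$ with $Ta=Db$ and $Wa-(D+u)c=1$.
\end{lemma}

\begin{proof}
Let $D$ and $T$ act on $\Omega$ by Lie derivative. They commute with each
other and with $d$. The {\em order} of a nonzero form is the largest $i$
such that some $dt_{ij\lambda}$ occurs in it. The operator $D$ raises the
order by exactly one. Similarly $T$ raises the largest $j$, so $T$ is
injective. Let $\Omega_0$ be the $K$-span of the $dt_{0j\lambda}$.
Integration by parts,
\[
f\,dt_{i+1,j,\lambda}=D(f\,dt_{ij\lambda})-D(f)\,dt_{ij\lambda},
\]
shows that $\Omega=\Omega_0+D\Omega$. The sum is direct by considering
orders, and both summands are stable under $T$.

Suppose that $a,b,c$ exist. From $T(da)=D(db)\in D\Omega$ we get
$da=D\theta$ for some $\theta\in\Omega$. Let $\iota:\Omega\to K$ be
contraction with $W$. As $WD=(D+u)W$, we have $\iota D=(D+u)\iota$. Thus
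$Wa=(D+u)\iota\theta$, and $h=\iota\theta-c$ satisfies $Dh+uh=1$.
Differentiating,
\[
D(dh)+u\,dh+h\,du=0 .
\]
If $dh\ne0$, the first term has higher order than the other two. So $dh=0$,
and then $h=0$. This contradicts $Dh+uh=1$.
\end{proof}

\para\label{ring}
Let $G$ be an affine group scheme of finite type over $k$, let $M$ be a
finite dimensional $G$-module, and let $\alpha,\beta:G\to M$ be
$1$-cocycles. Take three copies $x_M,y_M,z_M$ of $M$, with elements
$x_m,y_m,z_m$. Set
\[
B=(k\oplus x_M)\otimes_k(k\oplus y_M\oplus z_M),\qquad
A=K\otimes_kB,\qquad E=K\otimes_kB^*,
\]
where $x_M^2=0$ and $(y_M\oplus z_M)^2=0$. Then $A$ is an artinian local
ring whose maximal ideal $\fm$ has $\fm^3=0$. It is graded, with $x,y,z$ in
degree one, and $E$ is the injective hull of its residue field.

Let $D,T,W$ act on $A$ and $E$ through the factor $K$. Let $e$ be the
derivation of $B$ that kills $x_M$ and $y_M$ and is the identity on $z_M$.
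Let it act on $B^*$ by $e\phi=-\phi\circ e$. For $m,n\in M$, define
operators on both $A$ and $E$ by
\[
\xi_m=x_m(D+ue),\qquad\zeta_n=y_nT+z_nW .
\]
On $A$ these are derivations, and on $E$ they obey the corresponding
Leibniz rule. We have $\xi_m\xi_{m'}=0$ and $\zeta_n\zeta_{n'}=0$. Also
$1+\xi_m$ and $1+\zeta_n$ are automorphisms of the ring $A$ together with
its module $E$.

From (\ref{relations}), $[e,y_n]=0$ and $[e,z_n]=z_n$, we get
\begin{align*}
[D+ue,\zeta_n]&=-uz_nW-T(u)y_ne+(uz_nW-z_ne)\\
&=-T(u)y_ne-z_ne .
\end{align*}
On $A$ we have $y_ne=z_ne=0$. On $E$ we have $y_ne=0$ and $z_ne=-z_n$,
since $e(y_nb)=0$ and $e(z_nb)=z_nb$ for $b\in B$. Therefore
\begin{equation}\label{commutator}
[\xi_m,\zeta_n]=0\ \text{ on }A,\qquad
[\xi_m,\zeta_n]=x_mz_n\ \text{ on }E .
\end{equation}

Let $R$ be a $k$-algebra and $g\in G(R)$. Let $\rho_g$ be the linear action
of $g$ induced from $M$, and put
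\[
\sigma_g=(1+\xi_{\alpha(g)})(1+\zeta_{\beta(g)})\rho_g
\]
on $A\otimes R$. Let $\tilde\sigma_g$ be the operator on $E\otimes R$ given
by the same formula. Conjugation by $\rho_g$ sends $\xi_m$ to $\xi_{gm}$
and $\zeta_n$ to $\zeta_{gn}$. By the cocycle conditions and
(\ref{commutator}),
\begin{equation}\label{defect}
\sigma_g\sigma_h=\sigma_{gh},\qquad
\tilde\sigma_g\tilde\sigma_h=(1-x_{g\alpha(h)}z_{\beta(g)})\,\tilde\sigma_{gh}.
\end{equation}
So $\sigma$ makes $\Spec A$ a $G$-local $G$-scheme, and $G$ acts trivially
on $Y=\Spec K$.

\begin{proposition}\label{nonexistence}
Assume that $\alpha\cup\beta\neq0$ in $H^2(G,M\otimes M)$, and that every
character of $G_K$ is defined over $k$. Then $\Spec A$ has no $G$-sheaf of
Matlis. In particular, it has no $G$-dualizing complex.
\end{proposition}

\begin{proof}
Suppose that $\tau$ is a $(G,A)$-module structure on $E$. Every linear
endomorphism of $E\otimes R$ is a scalar in $A\otimes R$. So
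$\tau_g=\epsilon_g\tilde\sigma_g$ with $\epsilon_g\in(A\otimes R)^\times$,
functorially in $R$. By (\ref{defect}),
\begin{equation}\label{cocycle}
\epsilon_g\,\sigma_g(\epsilon_h)\,(1-x_{g\alpha(h)}z_{\beta(g)})=\epsilon_{gh}.
\end{equation}
Modulo $\fm$, $\epsilon$ is a character of $G_K$. Twisting $\tau$ by its
inverse, we may assume that it is trivial. We can then write uniquely
\[
\epsilon_g=(1+x_{a(g)})(1+y_{b(g)}+z_{c(g)})(1+w(g)).
\]
Here $a,b,c$ are $1$-cochains with values in $K\otimes M$, and $w$ has
values in $\fm^2$. Multiplication of such expressions adds the components.

In degree one, (\ref{cocycle}) says that $a,b,c$ are cocycles. In degree
two it says that
\begin{multline*}
x_{gTa(h)}y_{\beta(g)}+x_{\alpha(g)}y_{gDb(h)}
+x_{gWa(h)}z_{\beta(g)}+x_{\alpha(g)}z_{g(D+u)c(h)}
-x_{g\alpha(h)}z_{\beta(g)}\\
=w(gh)-w(g)-\rho_gw(h).
\end{multline*}
For any $1$-cocycle $a'$, the cocycle $(g,h)\mapsto ga'(h)\otimes\beta(g)$
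is cohomologous to $-a'\cup\beta$, as the coboundary of
$g\mapsto a'(g)\otimes\beta(g)$ shows. Separating the $xy$ and $xz$ parts,
we obtain in $K\otimes_kH^2(G,M\otimes M)$
\[
T(a\cup\beta)=D(\alpha\cup b),\qquad
W(a\cup\beta)-(D+u)(\alpha\cup c)=\alpha\cup\beta .
\]
Apply a $k$-linear form on $H^2(G,M\otimes M)$ that sends $\alpha\cup\beta$
to $1$. The images of $a\cup\beta$, $\alpha\cup b$ and $\alpha\cup c$ in $K$
contradict Lemma~\ref{key}. The last assertion follows from
\cite[Lemma~4.10]{HO}.
\end{proof}

\begin{theorem}\label{sharp}
Let $G$ be an affine group scheme of finite type over a field $k$. Let $Y$
be a nonempty noetherian $G$-scheme with no nonempty proper closed
$G$-subscheme, and let $K$ and $H$ be as in {\rm(\ref{setup})}. The
following are equivalent:
\begin{description}
\item[(i)] every noetherian $G$-local $G$-scheme $(X,Y)$ has a $G$-sheaf of
Matlis;
\item[(ii)] every such $X$ with $\cI^3=0$ has a $G$-sheaf of Matlis;
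\item[(iii)] $\dim_K\Omega_{K/k}<\infty$ or $H^2(H,?)=0$.
\end{description}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i) is Theorem~\ref{existence}, and
(i)$\Rightarrow$(ii) is trivial. Assume that (iii) fails. We twist the ring
of (\ref{ring}) to get a thickening of $Y$.

Let $y$ be a closed point of $Y$, and $L$ its residue field, which is finite
over $\kappa$. The character group of $H_y$ is finitely generated. So we
can find a subfield $k_0\subset\kappa$, finitely generated over $k$, such
that:
\begin{itemize}
\item $Y=Y_0\otimes_{k_0}\kappa$ for a $G_{k_0}$-scheme $Y_0$ of finite type,
and $L=L_0\otimes_{k_0}\kappa$ for a finite extension $L_0/k_0$;
\item $y$ comes from a point of $Y_0(L_0)$ with stabilizer $H_0$, and
$\cY_0=[Y_0/G]$ satisfies $\cY_0\otimes_{k_0}L_0\cong BH_0$;
\item all characters of $H_y=H_0\otimes_{L_0}L$ are defined over $L_0$.
\end{itemize}
Then $\Omega_{\kappa/k_0}$ is infinite dimensional and $H^2(H_0,?)\ne0$. By
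Lemma~\ref{cup}, choose $M'$ and $\alpha'\in H^1(H_0,M')$ with
$\alpha'\cup\alpha'\ne0$.

The projection $\pi:BH_0\to\cY_0$ is finite and flat. So
$\mathcal V=\pi_*M'$ is a vector bundle, and $\alpha'$ corresponds to a
class $\alpha''\in H^1(\cY_0,\mathcal V)$. The bundle and the torsor define
a morphism $\cY_0\to B\Gamma$, where $\Gamma=M\rtimes GL(M)$ and $M$ is a
$k_0$-space of dimension $\operatorname{rank}\mathcal V$. Apply
(\ref{ring}) to $\kappa/k_0$ and $\Gamma$, with $\alpha=\beta$ the
projection $\Gamma\to M$. Set
\[
\cX=\cY_0\times_{B\Gamma}[\Spec A/\Gamma],\qquad X=Y_0\times_{\cY_0}\cX .
\]
Then $X$ is a $G$-scheme with $[X/G]=\cX$. As $\Gamma$-torsors are Zariski
locally trivial, $X$ is locally $Y_0\otimes_{k_0}A$, and so is noetherian.
The ideal $\fm$ induces a $G$-ideal $\cI$ with $\cI^3=0$ and $V(\cI)=Y$.
Thus $(X,Y)$ is $G$-local.

We have $\cX\otimes_{k_0}L_0=[\Spec(A\otimes_{k_0}L_0)/H_0]$. The action here
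is that of (\ref{ring}) for the extension $L/L_0$, the module
$\pi^*\mathcal V$, and a cocycle representing $\pi^*\alpha''$. The counit
$\pi^*\mathcal V\to M'$ sends $\pi^*\alpha''$ to $\alpha'$, so
$\pi^*\alpha''\cup\pi^*\alpha''\neq0$. Flat pullback preserves the
conditions of Lemma~\ref{criterion}, (i). Hence a $G$-sheaf of Matlis of $X$
would give an $H_0$-sheaf of Matlis of $\Spec(A\otimes_{k_0}L_0)$, contrary
to Proposition~\ref{nonexistence}. So (ii) fails.
\end{proof}

\begin{example}\label{small}
In (\ref{ring}), take $K=k(t_{ij}\mid i,j\ge0)$ and the trivial module
$M=k$. Then
\[
A=K[x,y,z]/(x^2,y^2,yz,z^2)
\]
has length six. The hypotheses of Proposition~\ref{nonexistence} hold in
these cases:
\begin{description}
\item[(i)] $\chr k=2$, $G=\mathbb Z/2$, and $\alpha=\beta$ is the inclusion
into $k$;
\item[(ii)] $\chr k=p$, $G=(\mathbb Z/p)^2$, and $\alpha,\beta$ are the
projections;
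\item[(iii)] $k$ is arbitrary, $G=\mathbb G_a^2$, and $\alpha,\beta$ are the
projections.
\end{description}
\end{example}

\begin{proposition}\label{noduality}
In each case of Example~\ref{small}, the category $\cF$ of $(G,A)$-modules
of finite length is not equivalent to its opposite.
\end{proposition}

\begin{proof}
As $G$ is unipotent, the only simple object is $K$, and its endomorphism
ring is $K$. So length in $\cF$ is length over $A$. We claim that for an
object $P$ of length two, the following are equivalent:
\begin{description}
\item[(1)] $\fm P=0$;
\item[(2)] every endomorphism of every simple quotient of $P$ lifts to $P$;
\item[(3)] every endomorphism of every simple subobject of $P$ extends to
$P$.
\end{description}
If $\fm P=0$, then $K$ acts on $P$ by endomorphisms, so (2) and (3) hold.

Suppose that $\fm P\neq0$. Then $P\cong A/J$ as an $A$-module, where
$J=\operatorname{ann}P\supset\fm^2$ is a $G$-ideal. The endomorphism ring of
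$P$ in $\cF$ is $(A/J)^G$. It acts on the simple subobject and on the simple
quotient through $A/\fm=K$. So we must show that $(A/J)^G\to K$ is not
surjective. The group acts trivially on $\fm/J$, and for $f\in K$,
\[
\sigma_g(f)-f\equiv\alpha(g)D(f)x+\beta(g)\bigl(T(f)y+W(f)z\bigr)\pmod J .
\]
If the map were surjective, the right side would vanish for all $f$. Since
$D,T,W$ are linearly independent and $\alpha,\beta\ne0$, this would force
$x,y,z\in J$, which is false. The claim follows.

An anti-equivalence $F$ of $\cF$ interchanges (2) and (3), and so preserves
(1). No quotient of $A$ of length two is killed by $\fm$. Hence no
subobject of $F(A)$ of length two is killed by $\fm$. It follows that the
subobject $(0:_{F(A)}\fm)$ has length one. As $F(A)$ has length six, it is
a $G$-sheaf of Matlis by Lemma~\ref{criterion}. This contradicts
Proposition~\ref{nonexistence}.
\end{proof}

\para
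Following Azumaya \cite{Az}, an artinian ring $R$ is {\em exact} if it has
a composition series of two-sided ideals such that every endomorphism of
each factor, as a left module, is right multiplication by an element of
$R$. A {\em self-duality} of $R$ is a duality between its finitely
generated left modules and its finitely generated right modules.

\begin{corollary}\label{azumaya}
For every prime $p$ there is an exact local artinian ring of
characteristic $p$, with commutative residue field, that has no
self-duality. For $p=2$ there is one of length twelve.
\end{corollary}

\begin{proof}
Let $R=A*G$ be the skew group ring in Example~\ref{small}, (i) or (ii). It
has length $6|G|$. The ideal $\fm R$ is nilpotent and $R/\fm R=KG$, so $R$
is local with residue field $K$.

Refine the powers of $\fm$ to a composition series $(\mathfrak a_i)$ of
$A$. The group acts trivially on $\fm^j/\fm^{j+1}$. So each
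$\mathfrak a_iR$ is a two-sided ideal, and
$\mathfrak a_iR/\mathfrak a_{i+1}R\cong KG$ as bimodules. Since $G$ is a
$p$-group, $KG$ has a series of two-sided ideals all of whose factors are
the bimodule $K$. The left endomorphisms of $K$ are right multiplications,
so $R$ is exact.

The finitely generated left $R$-modules form the category $\cF$, and
$ag\mapsto g^{-1}a$ is an isomorphism $R\cong R^{\rm op}$. A self-duality
of $R$ would therefore be an anti-equivalence of $\cF$ with itself.
Proposition~\ref{noduality} excludes this.
\end{proof}

\end{document}
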